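\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\LP}{\mathcal{LP}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\thispagestyle{empty}

\centerline{\Large\bf Embedding graph metrics into trees and}
\smallskip
\centerline{\Large\bf outerplanar graphs: short proofs}

\vspace{7mm}
\begin{footnotesize}
\noindent{\bf Abstract.} Given an unweighted graph $G$ and $\lambda\ge 1$, an algorithm of Chepoi, Dragan, Newman, Rabinovich, and Vax\`es either certifies that $G$ has no embedding with distortion $\le\lambda$ into a $K_{2,3}$-minor free graph, or embeds $G$ into an outerplanar graph with distortion $\le 100\lambda+75$. We give a short self-contained proof of this theorem, with the bound $60\lambda+33$. It uses a single obstacle: three distant vertices in one cluster of a layering partition. The second obstacle of the original proof turns into this one when the root of the partition is moved. We also shorten the proof of the companion theorem on trees and lower its approximation factor from 6 to 3.
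\end{footnotesize}

\section{Introduction}

\subsection{Avant-propos}

Many problems on metric spaces become easier when the metric comes from a tree or from a graph excluding a small minor. One would therefore like to compute, at least approximately, the best embedding of a given metric into such a host. For unweighted graphs and tree hosts, constant approximation factors were obtained in \cite{BaInSi,BaDeHaSiZa}. Chepoi, Dragan, Newman, Rabinovich, and Vax\`es \cite{CDNRV} reduced the factor to 6, the best value known to us (see also \cite{Dr}), and gave the first constant factor algorithm for outerplanar hosts. Their proof of the outerplanar theorem distinguishes small, medium, almost big, and big clusters of a layering partition and develops a theory of relaxed minors. Its hardest step \cite[Proposition 5]{CDNRV} builds a metric relaxed $K_{2,3}$-minor and verifies it in seven lemmas.

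The structural content of the theorem is now viewed as a case of the fat minor problem of Georgakopoulos and Papasoglu \cite{GePa}, and it has several other proofs. Fujiwara and Papasoglu \cite{FuPa} showed, by an analysis of geodesic circles, that spaces without fat theta curves are quasi-isometric to cacti. Albrechtsen, Jacobs, Knappe, and Wollan \cite{AJKW} found a much shorter proof. It grows a graph-decomposition by means of a recursive extension theorem and then converts it into a quasi-isometry. Albrechtsen, Distel, and Georgakopoulos \cite{ADG} settled the case of $K_{2,r}$ for all $r$ using layers of varying thickness. Versions with additive error are due to Papasoglu and Swenson \cite{PaSw}, who quote Propositions 4 and 5 and Lemmas 9--11 of \cite{CDNRV}, and to Chakraborty and Vax\`es \cite{ChVa}, who build on \cite{ADG}.

\subsection{Our results}

We reprove both theorems of \cite{CDNRV} from first principles and with better constants. The outerplanar theorem of \cite{CDNRV} is phrased for one particular algorithm. Our Theorem \ref{th:outer} gives the same guarantees for a simplified algorithm: the output is a uniformly weighted outerplanar graph on the vertex set of $G$, and a negative answer excludes all weighted $K_{2,3}$-minor free hosts, with or without Steiner points.

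The main new step is a change of root. If a cluster of large diameter has two sons adjacent to both of its cells, then a sphere centered in one cell cuts three separate routes to the other cell. This produces three distant vertices in one cluster of the \emph{new} layering partition (Lemma \ref{lm:big}), and the argument replaces the seven lemmas mentioned above. One threshold on cluster diameters then suffices, and the host is built by attaching edges or triangles and by subdividing edges. No relaxed minors, graph-decompositions, or recursive extension theorem are needed.

Several ingredients are borrowed, although we prove all that we use. Layering partitions come from \cite{BrChDr,ChDr}. Cells, spread sons, and the three-vertex obstacle come from \cite{CDNRV}, and this obstacle is also used in \cite{AJKW}, for balls with varying centers. The graph obtained by contracting the cells appears in \cite{PaSw}, which is, with \cite{CDNRV}, the work closest to ours. Our Theorem \ref{th:tree} on trees sharpens the median argument of \cite[Lemma 4]{CDNRV} and uses different edge lengths in the host.

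\subsection{Preliminaries}

Throughout, $G=(V,E)$ is a finite connected unweighted graph with at least two vertices, $d$ is its distance, and $B_r(v)=\{x\in V: d(v,x)\le r\}$. Diameters of subsets of $V$ are measured by $d$. Two vertices or sets are \emph{$\alpha$-far} if their distance exceeds $\alpha$. Two disjoint sets are \emph{adjacent} if an edge joins them. A map $\varphi$ from $V$ to the vertices of a weighted graph $Y$ is an \emph{embedding with distortion $\le\lambda$}, or a \emph{$\lambda$-embedding}, if
$$d(x,y)\le d_Y(\varphi(x),\varphi(y))\le\lambda\, d(x,y)\qquad\text{for all } x,y\in V.$$
We write $\lambda^*(G,\mathcal T)$ and $\lambda^*(G,\mathcal O)$ for the infimum of such $\lambda$ over all weighted trees and over all weighted outerplanar graphs, respectively. A \emph{cactus} is a connected graph whose blocks are edges or cycles. Cacti are outerplanar, and outerplanar graphs have no $K_{2,3}$-minor.

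\section{Preliminary results}

This section records one fact about layering partitions and one about embeddings.

\subsection{Layering partitions}

Fix a root $s\in V$ and put $L^k=\{v: d(s,v)=k\}$. The \emph{clusters} of the \emph{layering partition} $\LP(s)$ are the nonempty sets $L^k\cap K$, where $k\ge 0$ and $K$ is a component of $G-B_{k-1}(s)$. They can be found in $O(|V||E|)$ time by one graph search for each $k$.

Every vertex of a cluster $C=L^k\cap K$ with $k\ge1$ has a neighbor in $L^{k-1}$. All these neighbors are connected through $K$, so they lie in one cluster, the \emph{father} of $C$; we call $C$ its \emph{son}. This relation defines a tree $\Gamma$ on the clusters, rooted at $\{s\}$. Each edge of $G$ either lies inside a cluster or joins a cluster to its father.

\begin{lemma}\label{lm:sep}
The father and the sons of a cluster $C\neq\{s\}$ lie in pairwise distinct components of $G-C$.
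\end{lemma}

\begin{proof}
Let $C\subseteq L^k$. The father lies in the connected set $B_{k-1}(s)$ and each son lies in a component of $G-B_k(s)$, so each of them lies in a single component of $G-C$. A path of $G-C$ projects to a walk of $\Gamma-C$, and such a walk cannot join two distinct neighbors of $C$ in the tree $\Gamma$.
\end{proof}

\subsection{Images of connected subgraphs}

Let $\varphi$ be a $\lambda$-embedding of $G$ into $Y$. For each edge $uv$ of $G$, fix a shortest path of $Y$ between $\varphi(u)$ and $\varphi(v)$. For a connected subgraph $S$ of $G$, let $\widehat S$ consist of $\varphi(V(S))$ and the paths fixed for the edges of $S$. Then $\widehat S$ is connected, and each of its edges has length $\le\lambda$. The next lemma is a quantitative form of \cite[Lemma 6]{CDNRV}.

\begin{lemma}\label{lm:image}
Any connected subgraphs $S_1,S_2$ of $G$ satisfy $d_Y(\widehat S_1,\widehat S_2)\ge d(S_1,S_2)-\lambda$.
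\end{lemma}

\begin{proof}
The fixed paths have length $\le\lambda$, so every vertex of $\widehat S_i$ is within $\lambda/2$ of $\varphi(V(S_i))$. Moreover, $\varphi$ does not decrease distances.
\end{proof}

\section{Approximation algorithm for tree hosts}

This section is independent of the later ones. Let $D$ be the largest diameter of a cluster of $\LP(s)$.

\begin{lemma}\label{lm:diam}
If $G$ has a $\lambda$-embedding into a tree $T$, then $D\le 3\lambda-2$.
\end{lemma}

\begin{proof}
Identify $V$ with its image in $T$. Since $\lambda\ge1$, it suffices to consider distinct vertices $x,y$ of a cluster contained in $L^k$, $k\ge 1$. Let $c$ be the vertex common to the three paths of $T$ between $s,x,y$. Take any path of $G$ joining two of $s,x,y$. Replacing its edges by paths of $T$ gives a walk through $c$, so the path has an edge $pq$ with
$$d_T(p,c)+d_T(c,q)=d_T(p,q)\le\lambda.$$
Applied to an $(x,y)$-path avoiding $B_{k-1}(s)$, this gives a vertex $z$ with $d(s,z)\ge k$ and $d_T(z,c)\le\lambda/2$. Now let $pq$ be such an edge on a shortest $(s,x)$-path, with $p$ nearer to $s$. Then
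$$d(x,q)+1=k-d(s,p)\le d(z,p)\le \lambda/2+d_T(c,p)\le 3\lambda/2-d_T(c,q).$$
Thus $d(x,q)+d_T(q,c)\le 3\lambda/2-1$, and likewise $d(y,q')+d_T(q',c)\le3\lambda/2-1$ for some $q'\in V$. Adding these inequalities and using $d(q,q')\le d_T(q,c)+d_T(c,q')$, we get $d(x,y)\le3\lambda-2$.
\end{proof}

\begin{theorem}\label{th:tree}
In $O(|V||E|)$ time one can embed $G$ into a weighted tree with distortion $\le 3\lambda^*(G,\mathcal T)-1$.
\end{theorem}

\begin{proof}
Compute all distances, $\LP(s)$, and $D$. If $D=0$, then $G$ is isomorphic to $\Gamma$ and we return $G$. Otherwise, give length 1 to the edges of $\Gamma$ and attach each $v\in V$ to its cluster $C_v$ by a pendant edge of length $D/2$. In the resulting tree $H$ we have $d_H(u,v)=d_\Gamma(C_u,C_v)+D$ for distinct $u,v\in V$.

Paths of $G$ project to walks of $\Gamma$, so $d_\Gamma(C_u,C_v)\le d(u,v)$. Shortest paths from $u$ and from $v$ to $s$ reach the nearest common ancestor of $C_u$ and $C_v$ after $d_\Gamma(C_u,C_v)$ steps in total, so $d(u,v)\le d_\Gamma(C_u,C_v)+D$. Hence
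$$d(u,v)\le d_H(u,v)\le d(u,v)+D\le (D+1)\,d(u,v),$$
and $D+1\le 3\lambda^*(G,\mathcal T)-1$ by Lemma \ref{lm:diam}.
\end{proof}

\section{Tridents and minors}

A \emph{$\Lambda$-trident} is a triple of pairwise $\Lambda$-far vertices lying in one cluster of $\LP(s)$ for \emph{some} root $s$. This is the only obstacle that we need. The following is a variant of \cite[Proposition 4]{CDNRV}; a slightly larger constant allows a direct proof.

\begin{proposition}\label{pr:trident}
If $G$ has a $(5\lambda+2)$-trident and a $\lambda$-embedding into a weighted graph $Y$, then $Y$ has a $K_{2,3}$-minor.
\end{proposition}

\begin{proof}
Let $x_1,x_2,x_3\in L^k$ be the trident, with root $s$, and put $m=\lfloor2\lambda\rfloor+1$. For $i\ne j$ we have $2k\ge d(x_i,x_j)>2m+\lambda$, so $k>m$. Let $A$ be the subgraph induced by $B_{k-m}(s)$, and let $K$ be the component of $G-B_{k-1}(s)$ containing the trident. Let $P_i$ consist of the first $m$ edges of a shortest path from $x_i$ to $s$. Then $P_i$ joins $K$ to $A$, and
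$$d(A,K)\ge m>2\lambda,\qquad d(P_i,P_j)\ge d(x_i,x_j)-2m>\lambda\quad(i\ne j).$$

By Lemma \ref{lm:image}, the graphs $\widehat P_1,\widehat P_2,\widehat P_3$ are pairwise disjoint and $d_Y(\widehat A,\widehat K)>\lambda$. Each $\widehat P_i$ contains a path from $\widehat A$ to $\widehat K$ meeting these two graphs only at its ends. This path has an inner vertex, because its edges have length $\le\lambda$. Contracting $\widehat A$, $\widehat K$, and the interior of each of the three paths yields $K_{2,3}$.
\end{proof}

\section{Approximation algorithm for outerplanar hosts}

We now fix a root $s$ and a real number $\Lambda\ge1$, and show that in the absence of $\Lambda$-tridents the partition $\LP(s)$ yields a cactus.

\subsection{Small and big clusters}

A cluster $C$ of $\LP(s)$ is \emph{small} if its diameter is at most $3\Lambda+2$, and \emph{big} otherwise. A small cluster has one \emph{cell}, namely $C$, with an arbitrary vertex as its \emph{center}. In a big cluster we choose vertices $a,b$ with $d(a,b)>3\Lambda+2$. Its \emph{cells} are
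$$C_a=C\cap B_\Lambda(a)\qquad\text{and}\qquad C_b=C\cap B_\Lambda(b),$$
with \emph{centers} $a$ and $b$. By the triangle inequality,
\begin{equation}\label{eq:far}
d(C_a,C_b)>\Lambda+2.
\end{equation}
A son of a big cluster $C$ is \emph{spread} if it is adjacent to both cells of $C$.

\begin{lemma}\label{lm:big}
If $G$ has no $\Lambda$-trident, then every big cluster $C$ has the following properties:
\begin{itemize}
\item[(i)] $C=C_a\cup C_b$, and both cells have diameter $\le\Lambda$;
\item[(ii)] $C$ has at most one spread son.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A vertex of $C$ outside both cells would form a $\Lambda$-trident with $a$ and $b$. By \eqref{eq:far}, two $\Lambda$-far vertices of one cell would form a $\Lambda$-trident with the center of the other cell.

(ii) Suppose that $C$ has two spread sons. The father of $C$ is also adjacent to both cells. By Lemma \ref{lm:sep}, there are three paths $P_1,P_2,P_3$ from $C_a$ to $C_b$ whose interiors lie in three distinct components of $G-C$. We find a trident with root $a$.

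Put $R=\lfloor3\Lambda/2\rfloor+1$. The distance from $a$ is at most $\Lambda<R$ on $C_a$, and it exceeds $2\Lambda+2>R$ on the whole ball $B_\Lambda(b)$. So $P_i$ has a last vertex $x_i$ with $d(a,x_i)=R$. The rest of $P_i$, followed by a shortest path to $b$, avoids $B_{R-1}(a)$. Hence $x_1,x_2,x_3$ lie in one cluster of $\LP(a)$. Moreover,
$$d(x_i,C_a)\ge R-\Lambda>\Lambda/2,\qquad d(x_i,C_b)\ge d(a,b)-R-\Lambda>\Lambda/2.$$
By (i), each $x_i$ is $(\Lambda/2)$-far from $C$; in particular, it is an inner vertex of $P_i$. Every path between two of the $x_i$ therefore meets $C$ and has length $>\Lambda$. Thus $x_1,x_2,x_3$ is a $\Lambda$-trident, a contradiction.
\end{proof}

\subsection{The algorithm}

The algorithm tests the conclusion of Lemma \ref{lm:big} for the single root $s$. If the test succeeds, the cells partition $V$, and each cell is replaced by a star.

\medskip
\begin{center}
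\fbox{\parbox{0.92\textwidth}{\small
{\bf Algorithm} {\sc Approximation by Cactus}\\
{\bf Input:} A graph $G=(V,E)$, a root $s$, and a number $\Lambda\ge1$\\
{\bf Output:} A graph $G'=(V,E')$ or the answer ``not''
\begin{enumerate}
\item[1.] Compute the distances of $G$, the partition $\LP(s)$, and the cells.
\item[2.] {\bf If} a big cluster violates (i) or (ii), {\bf then return} ``not''.
\item[3.] Join in $G'$ the centers of any two cells that are adjacent in $G$.
\item[4.] Join in $G'$ each remaining vertex to the center of its cell.
\item[5.] {\bf Return} $G'$.
\end{enumerate}}}
\end{center}
\medskip

The distances and $\LP(s)$ take $O(|V||E|)$ time. Everything else takes $O(|V|^2)$ time, since it only involves scanning the edges and the pairs of vertices inside each cluster.

\subsection{Correctness of the algorithm}

Here is the main theorem.

\begin{theorem}\label{th:outer}
Let $\lambda\ge1$ and run the algorithm with $\Lambda=5\lambda+2$. If it returns ``not'', then $G$ has no embedding with distortion $\le\lambda$ into a weighted $K_{2,3}$-minor free graph. Otherwise $G'=(V,E')$ is a cactus, hence outerplanar, and if all its edges are given the same length $w\ge 20\lambda+11$, then
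$$d(x,y)\le d_{G'}(x,y)\le 3w\,d(x,y)\qquad\text{for all }x,y\in V.$$
In particular, $G$ embeds into an outerplanar graph with distortion $\le 60\lambda+33$.
\end{theorem}

Theorem 2 of \cite{CDNRV} has $w=20\lambda+15$ and $5w$ in place of $3w$. We derive Theorem \ref{th:outer} from two propositions, which hold for every $\Lambda\ge 1$ for which the algorithm returns a graph.

\begin{proposition}\label{pr:cactus}
The graph $G'$ is a cactus.
\end{proposition}

\begin{proposition}\label{pr:edges}
The ends of each edge of $G$ are joined in $G'$ by a path with at most three edges. The ends of each edge of $G'$ are at distance $\le4\Lambda+3$ in $G$.
\end{proposition}

\subsection{Proof of Proposition \ref{pr:cactus}}

Let $Q$ be the adjacency graph of the cells. It is connected, and $G'$ is a copy of $Q$ with pendant edges attached, so it suffices to show that $Q$ is a cactus. By \eqref{eq:far}, every edge of $Q$ joins a cell of some cluster to a cell of its father.

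Starting from $\{s\}$, we build $Q$ one cluster at a time, fathers before sons. When we add a big cluster, we join its two cells by a \emph{temporary} edge, which we delete when its spread son is added. We claim that the current graph is always a cactus. Let $C'$ be the next cluster and $C$ its father. Recall that each cell of $C'$ is adjacent to $C$.

If $C'$ is adjacent to only one cell of $C$, then we attach to this cell a pendant edge (if $C'$ is small) or a triangle (if $C'$ is big).

Otherwise $C$ is big and, by (ii), $C'$ is its only spread son, so the temporary edge of $C$ is still present. If $C'$ is small, the step subdivides this edge once. If $C'$ is big, then its cells have diameter $\le\Lambda$ by (i), so by \eqref{eq:far} neither of them is adjacent to both cells of $C$. The cells of $C'$ are thus matched with those of $C$. The step subdivides the temporary edge of $C$ twice, and the middle edge is the temporary edge of $C'$.

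Each of these operations turns a cactus into a cactus. Hence $Q$ is a connected subgraph of a cactus, and so is a cactus itself. \qed

\subsection{Proof of Proposition \ref{pr:edges}}

The ends of an edge of $G$ lie in equal or adjacent cells. Passing through the centers of these cells gives a path of $G'$ with at most three edges.

Every cell has diameter $\le3\Lambda+2$, which settles the edges added in Step 4. An edge added in Step 3 joins the center $c$ of a cell $X$ of a cluster $C$ to the center $c'$ of a cell $X'$ of a son of $C$. If $C$ is small, then $d(c,c')\le3\Lambda+3$, because $c'$ has a neighbor in $C$. If $C$ is big, then passing through an edge of $G$ between $X$ and $X'$ gives $d(c,c')\le\Lambda+1+(3\Lambda+2)=4\Lambda+3$. \qed

\subsection{Proof of Theorem \ref{th:outer}}

If the algorithm returns ``not'', then $G$ has a $(5\lambda+2)$-trident by Lemma \ref{lm:big}, and Proposition \ref{pr:trident} applies. Otherwise $G'$ is a cactus by Proposition \ref{pr:cactus}. Give its edges length $w\ge4\Lambda+3=20\lambda+11$. The second assertion of Proposition \ref{pr:edges}, summed along a shortest path of $G'$, gives $d\le d_{G'}$. The first assertion, summed along a shortest path of $G$, gives $d_{G'}\le3w\,d$. \qed

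\medskip
For an arbitrary $\Lambda\ge 1$, the same computation shows that a returned graph gives an embedding with distortion $\le12\Lambda+9$. This removes the need to know $\lambda$.

\begin{corollary}
In $O(|V|^3)$ time one can embed $G$ into a uniformly weighted cactus on $V$ with distortion $\le 60\lambda^*+33\le93\lambda^*$, where $\lambda^*=\lambda^*(G,\mathcal O)$.
\end{corollary}

\begin{proof}
Compute the distances and $\LP(s)$ once, and try $\Lambda=1,2,\ldots$ until a graph is returned, say for $\Lambda=\Lambda_0$. We have $\Lambda_0\le|V|$, since no cluster is big for $\Lambda=|V|$. For each $\lambda>\lambda^*$, Proposition \ref{pr:trident} excludes $(5\lambda+2)$-tridents, and hence $\lfloor5\lambda+2\rfloor$-tridents, as distances are integers. By Lemma \ref{lm:big}, $\Lambda_0\le5\lambda+2$. Thus $\Lambda_0\le 5\lambda^*+2$ and $12\Lambda_0+9\le60\lambda^*+33$.
\end{proof}

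\section{Final remarks}

The proof of Lemma \ref{lm:big} is constructive, so the answer ``not'' comes with a trident. A trident in turn gives the minor-type certificates of \cite{CDNRV,GePa}. For an integer $t\ge1$, a \emph{$t$-fat $K_{2,3}$-minor} consists of five connected sets, one for each vertex of $K_{2,3}$, and six paths, each joining the sets assigned to the ends of an edge. Any two of these eleven objects must be at distance $\ge t$, except a path and the set assigned to one of its ends.

Given a $(7t-1)$-trident, define $A,K,P_1,P_2,P_3$ as in the proof of Proposition \ref{pr:trident}, but with $m=3t$, and cut each $P_i$ into three paths of length $t$ (compare \cite{AJKW}). Take $A$, $K$, and the middle thirds as the five sets, and the outer thirds as the six paths. Distinct paths $P_i$ are at distance $\ge7t-6t=t$, and the other required inequalities follow by comparing distances to the root. So with $\Lambda=7t-1$ we find either a $t$-fat $K_{2,3}$-minor or an embedding into a cactus with distortion $\le84t-3$. For $t=\lfloor\lambda\rfloor+1$, such a minor is a $\lambda$-metric relaxed $K_{2,3}$-minor in the sense of \cite{CDNRV}, and $84t-3\le100\lambda+75$.

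Allowing the root of a trident to vary is essential. Let $G$ consist of three internally disjoint paths of length $2n$ with common ends. If $s$ is the midpoint of one path, then every cluster of $\LP(s)$ has at most two vertices. Yet for $n\ge2$ the three midpoints form a $(2n-1)$-trident, whose root is a common end of the paths. We do not know whether a similar change of root can shorten the proof of the theorem of \cite{ADG} on $K_{2,r}$ for $r\ge4$.

\end{document}
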